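\documentclass{article}
\usepackage[margin=1.375in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\renewcommand{\vec}{\mathbf}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Sym}{\mathrm{Sym}_d}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\At}{\widetilde{\vec{A}}}

\title{A short proof of the matrix-vector lower bound\\ for fixed-sparsity approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amsel, Chen, Duman Keles, Halikias, Musco and Musco showed that $\Theta(s/\varepsilon)$ matrix-vector products are necessary and sufficient to approximate a matrix, within a factor $1+\varepsilon$ of the optimal Frobenius error, on a prescribed pattern with $\Theta(s)$ entries in each row and column.
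We give a short, self-contained proof of their lower bound for adaptive randomized algorithms.
The proof bounds the success probability by a single Gaussian integral, and bounds that integral by a trace.
It needs no central limit theorem, no selection of good rows or entries, and no union bound.
It also yields explicit constants and an exponentially small success probability.
\end{abstract}

\section{Introduction}

Many matrices in scientific computing are available only through a routine that evaluates $\vec{x}\mapsto\vec{A}\vec{x}$.
The natural cost of an algorithm is then its number of calls to this routine, called matvec queries.
Lower bounds on this cost have to contend with \emph{adaptivity}: each query may be chosen in light of all earlier answers.
This note simplifies one such lower bound, due to Amsel et al.~\cite{ACD}.

\subsection{Fixed-sparsity matrix approximation}

A \emph{pattern} is a matrix $\vec{S}$ of zeros and ones, and $\circ$ is the entrywise product.
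Among matrices supported on $\vec{S}$, the closest to $\vec{A}$ in Frobenius norm is $\vec{S}\circ\vec{A}$.
The task is to do almost as well using few queries.

\begin{problem}\label{prob}
The inputs are a pattern $\vec{S}$, a tolerance $\varepsilon>0$, and matvec access to a matrix $\vec{A}$ of the same size as $\vec{S}$.
Output $\At$, supported on $\vec{S}$, with
\[
\|\vec{A}-\At\|_\F\le(1+\varepsilon)\,\|\vec{A}-\vec{S}\circ\vec{A}\|_\F .
\]
\end{problem}

The errors on and off the pattern are orthogonal, so this requirement is equivalent to
\begin{equation}\label{eq:success}
\|\vec{S}\circ\vec{A}-\At\|_\F^2\le\bigl((1+\varepsilon)^2-1\bigr)\,\|\vec{A}-\vec{S}\circ\vec{A}\|_\F^2 .
\end{equation}

\subsection{Contributions and roadmap}

The query complexity of Problem~\ref{prob} is determined in \cite{ACD} by two theorems.
The first is an upper bound, whose original proof is already brief.

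\begin{restatable}[{\cite[Theorem 1]{ACD}}]{theorem}{ubthm}\label{thm:ub}
Let $\vec{A}\in\R^{n\times d}$, let $\vec{S}$ have at most $s$ ones per row, and let $m\ge s+2$.
From $m$ non-adaptive Gaussian queries, least squares produces $\At$ supported on $\vec{S}$ with $\EE[\At]=\vec{S}\circ\vec{A}$ and
\[
\EE\bigl[\|\vec{S}\circ\vec{A}-\At\|_\F^2\bigr]\le\frac{s}{m-s-1}\,\|\vec{A}-\vec{S}\circ\vec{A}\|_\F^2 .
\]
Equality holds when every row of $\vec{S}$ has exactly $s$ ones.
\end{restatable}

The difficulty lies in the matching lower bound.
Our contribution is a simpler proof of it, in the following explicit form.

\begin{restatable}{theorem}{lbthm}\label{thm:lb}
Let $\gamma\in(0,1]$, let $s\ge1$ be an integer, and let $0<\varepsilon<\gamma^2/2000$. Put
\[
d=\Bigl\lfloor\frac{\gamma s}{24\varepsilon}\Bigr\rfloor,
\qquad
\vec{A}=\frac{\vec{G}+\vec{G}^\T}{2(1+\varepsilon)},
\]
where $\vec{G}\in\R^{d\times d}$ has independent $\mathcal{N}(0,1)$ entries.
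Let $\vec{S}$ be any $d\times d$ pattern with at most $s$ ones in each row and column, and at least $\gamma sd$ ones in total.
Then every algorithm, even an adaptive and randomized one, that makes $m<\gamma^2s/(200\varepsilon)$ queries solves Problem~\ref{prob} on $\vec{A}$ with probability at most
\[
\exp(-\gamma sd/24)<1/25 .
\]
\end{restatable}

This contains \cite[Theorem 2]{ACD}, with $c=\gamma^2/2000$ and $C=\gamma^2/200$ as its constants.
As in that theorem, one distribution on symmetric matrices is hard for all the patterns, and symmetry means that queries to $\vec{A}^\T$ are covered too.
The original hypothesis that each row and column has at least $\gamma s$ ones is needed only on average, and the success probability is $\exp(-\Omega(\gamma^2s^2/\varepsilon))$.

Section~\ref{sec:ub} proves Theorem~\ref{thm:ub}, so that both halves of the result appear here.
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} and can be read independently.
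Section~\ref{sec:compare} compares the proof with the original, and Section~\ref{sec:outlook} closes with a question.
Appendix~\ref{sec:psd} extends the bound to positive semidefinite inputs.

\subsection{Past work}

\subsubsection{Lower bounds for sparse approximation}

The only earlier proof of the full lower bound that we know is the one in \cite{ACD}, which uses a Wishart matrix.
We keep its overall plan: take $d$ proportional to $s/\varepsilon$, and show that the entries on the pattern are still uncertain after a small multiple of $d$ queries.

The symmetric Gaussian instance is not our idea either.
Amsel et al.\ suggest, without proof, that $\vec{G}+\vec{G}^\T$ should work.
Liaw, Mehta, Velegkas and Zhou \cite[\S5.3]{LMVZ} adapt the technique of \cite{ACD} to a symmetric Gaussian matrix, and obtain a lower bound for estimating the diagonal in the maximum norm.

Counting unknowns and equations gives very short lower bounds for exact recovery \cite{HT}.
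Musco and Ramesh \cite{MR} obtain one in this way for every pattern, in terms of its degeneracy.
These bounds do not grow as $\varepsilon\to0$.

\subsubsection{Gaussian conditioning}

That a Gaussian vector stays Gaussian under adaptive linear measurements is classical in information-based complexity; see \cite{TWW} and \cite[\S2.2.1]{Kun}.
Versions for matvec queries appear in \cite{SER} and \cite[Theorem 5.1]{DMMM}, and the Wishart version used by Amsel et al.\ comes from \cite{BHSW}.
Our Lemma~\ref{lem:cond} is a case of the classical fact.
Changing the variance of a Gaussian and bounding small-ball probabilities by a Laplace transform are also standard devices.
What we add is their combination in Lemma~\ref{lem:main}.

\subsection{Notation}

We write $\nnz(\vec{S})$ for the number of ones in $\vec{S}$.
A \emph{standard Gaussian} on a Euclidean space has independent $\mathcal{N}(0,1)$ coordinates in any orthonormal basis.
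Its projections onto orthogonal subspaces are independent standard Gaussians on those subspaces.

The space $\Sym$ of real symmetric $d\times d$ matrices carries the Frobenius inner product and has dimension $N=d(d+1)/2$.
A standard Gaussian on $\Sym$ has density $(2\pi)^{-N/2}\exp(-\|\vec{X}\|_\F^2/2)$ in orthonormal coordinates.
The matrix $(\vec{G}+\vec{G}^\T)/2$ is one, since it is the orthogonal projection of $\vec{G}$ onto $\Sym$.

Algorithms are assumed measurable, and their random seed is independent of the input.
An algorithm that stops early is padded with zero queries.

\section{The algorithm and its upper bound}\label{sec:ub}

The algorithm of \cite{ACD} draws $\vec{G}\in\R^{d\times m}$ with independent $\mathcal{N}(0,1)$ entries and computes $\vec{A}\vec{G}$.
It returns the matrix $\At$ supported on $\vec{S}$ that minimizes $\|\vec{A}\vec{G}-\At\vec{G}\|_\F$.

\ubthm*

The argument is that of \cite{ACD}, except that their appeal to the inverse Wishart mean is replaced by the textbook formula for one regression coefficient \cite{FW}.

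\begin{proof}
Let $\vec{g}_1,\dots,\vec{g}_d\in\R^m$ be the rows of $\vec{G}$.
Fix a row $i$ of $\vec{S}$, with support $J$ of size $k\le s$.
Row $i$ of $\At$ holds the least squares coefficients of $\sum_{j\in J}[\vec{A}]_{i,j}\vec{g}_j+\vec{h}$ on the vectors $(\vec{g}_j)_{j\in J}$, where $\vec{h}=\sum_{j\notin J}[\vec{A}]_{i,j}\vec{g}_j$.
The vector $\vec{h}$ is independent of $(\vec{g}_j)_{j\in J}$ and has law $\mathcal{N}(\vec{0},\tau^2\vec{I})$, with $\tau^2=\sum_{j\notin J}[\vec{A}]_{i,j}^2$.

For $j\in J$, let $\vec{r}_j$ be the component of $\vec{g}_j$ orthogonal to the other $k-1$ vectors indexed by $J$.
The least squares residual is orthogonal to $\vec{r}_j$, which gives
\[
[\At]_{i,j}-[\vec{A}]_{i,j}=\vec{r}_j^\T\vec{h}/\|\vec{r}_j\|_2^2 .
\]
Since $\|\vec{r}_j\|_2^2\sim\chi^2_{m-k+1}$, this error has mean square $\tau^2\EE[1/\chi^2_{m-k+1}]=\tau^2/(m-k-1)$ and mean zero.
Sum over $j\in J$, use $k/(m-k-1)\le s/(m-s-1)$, and sum over $i$.
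\end{proof}

By \eqref{eq:success} and Markov's inequality, the algorithm solves Problem~\ref{prob} with probability at least $1-\delta$ once $m\ge s+1+s/(2\delta\varepsilon)$.

\section{The lower bound for adaptive algorithms}\label{sec:lb}

We now turn to the main result.

\lbthm*

\subsection{Two Gaussian tools}

The first tool describes what is left of a Gaussian matrix after adaptive queries.

\begin{lemma}\label{lem:cond}
Let a deterministic algorithm make adaptive queries $\vec{x}_1,\dots,\vec{x}_m$ to a standard Gaussian $\vec{W}\in\Sym$.
Let $\vec{P}$ be the orthogonal projector onto $\{\vec{x}_1,\dots,\vec{x}_m\}^\perp$.
Given the answers, $\vec{W}$ is distributed as $\vec{M}+\vec{P}\vec{H}\vec{P}$, where $\vec{M}$ is fixed and $\vec{H}$ is a standard Gaussian on $\Sym$.
\end{lemma}

\begin{proof}
Let $L_t=\{\vec{X}\in\Sym:\vec{X}\vec{x}_1=\dots=\vec{X}\vec{x}_t=\vec{0}\}$.
We show by induction that, given the first $t$ answers, $\vec{W}$ is a fixed matrix $\vec{M}_t$ plus a standard Gaussian on $L_t$.
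For $t=0$ take $\vec{M}_0=\vec{0}$.

The first $t$ answers fix $\vec{x}_{t+1}$, and hence $L_{t+1}$.
Split the Gaussian on $L_t$ into independent parts $\vec{V}\in L_{t+1}$ and $\vec{U}\perp L_{t+1}$.
The next answer is $(\vec{M}_t+\vec{U})\vec{x}_{t+1}$.
It is a one-to-one function of $\vec{U}$, because the kernel of $\vec{X}\mapsto\vec{X}\vec{x}_{t+1}$ on $L_t$ is $L_{t+1}$.
Conditioning on it therefore fixes $\vec{M}_{t+1}=\vec{M}_t+\vec{U}$ and leaves $\vec{V}$ a standard Gaussian on $L_{t+1}$.

Finally, $\vec{X}\mapsto\vec{P}\vec{X}\vec{P}$ is the orthogonal projection of $\Sym$ onto $L_m$, so $\vec{P}\vec{H}\vec{P}$ is a standard Gaussian on $L_m$.
\end{proof}

The second says that a Gaussian with large total variance is hard to guess.

\begin{lemma}\label{lem:laplace}
Let $K$ be a linear map between Euclidean spaces with operator norm at most $1$, and let $\vec{g}$ be a standard Gaussian on its domain.
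For every $\vec{b}$ in its target space,
\[
\EE\bigl[\exp(-\|\vec{b}+K\vec{g}\|^2/2)\bigr]\le2^{-\EE[\|K\vec{g}\|^2]/2}.
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $K\vec{g}=\sum_k\sigma_kg_k\vec{u}_k$ with orthonormal $\vec{u}_k$, independent $g_k\sim\mathcal{N}(0,1)$, and $\sigma_k\in[0,1]$.
Setting $b_k=\langle\vec{b},\vec{u}_k\rangle$, we have $\|\vec{b}+K\vec{g}\|^2\ge\sum_k(b_k+\sigma_kg_k)^2$.
Completing the square, and using $1+x\ge2^x$ on $[0,1]$,
\[
\EE\bigl[e^{-(b_k+\sigma_kg_k)^2/2}\bigr]
=\frac{e^{-b_k^2/(2+2\sigma_k^2)}}{\sqrt{1+\sigma_k^2}}
\le2^{-\sigma_k^2/2}.
\]
Multiply over $k$, noting that $\sum_k\sigma_k^2=\EE[\|K\vec{g}\|^2]$.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:lb}}

The theorem follows from one inequality that holds for all values of the parameters.

\begin{lemma}[Main inequality]\label{lem:main}
Let $d\ge1$ and $\varepsilon>0$, and let $\vec{A}=\vec{W}/(1+\varepsilon)$ for a standard Gaussian $\vec{W}\in\Sym$.
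Let $\vec{S}$ have at most $s$ ones in each row and column.
The output $\At$ of any algorithm making $m$ queries to $\vec{A}$ satisfies
\[
\PP\Bigl[\|\vec{S}\circ\vec{A}-\At\|_\F^2\le\bigl((1+\varepsilon)^2-1\bigr)\|\vec{A}\|_\F^2\Bigr]
\le(1+\varepsilon)^{N}\,2^{-(\nnz(\vec{S})-2sm)/4}.
\]
\end{lemma}

\begin{proof}
By conditioning on its seed, we may take the algorithm to be deterministic.
Write $\At(\vec{X})$ for its output on input $\vec{X}$, and let $\err(\vec{X})=\|\vec{S}\circ\vec{X}-\At(\vec{X})\|_\F^2$.
The event in question is that $\vec{A}$ lies in
\[
E=\bigl\{\vec{X}\in\Sym:\ \|\vec{X}\|_\F^2+\err(\vec{X})\le(1+\varepsilon)^2\|\vec{X}\|_\F^2\bigr\}.
\]
The right side of this condition is the quadratic form in the density of $\vec{A}$. Hence
\begin{equation}\label{eq:tilt}
\begin{aligned}
\PP[\vec{A}\in E]
&=\frac{(1+\varepsilon)^N}{(2\pi)^{N/2}}\int_E e^{-(1+\varepsilon)^2\|\vec{X}\|_\F^2/2}\,\mathrm{d}\vec{X}\\
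&\le\frac{(1+\varepsilon)^N}{(2\pi)^{N/2}}\int_{\Sym} e^{-\|\vec{X}\|_\F^2/2}\,e^{-\err(\vec{X})/2}\,\mathrm{d}\vec{X}
=(1+\varepsilon)^N\,\EE\bigl[e^{-\err(\vec{W})/2}\bigr].
\end{aligned}
\end{equation}

To bound the last expectation, run the algorithm on $\vec{W}$ and condition on the answers.
This fixes the output.
By Lemma~\ref{lem:cond}, $\err(\vec{W})$ is then distributed as $\|\vec{B}+K(\vec{H})\|_\F^2$, where $\vec{B}$ is fixed and
\[
K(\vec{H})=\vec{S}\circ(\vec{P}\vec{H}\vec{P}).
\]
Neither $\vec{X}\mapsto\vec{P}\vec{X}\vec{P}$ nor $\vec{X}\mapsto\vec{S}\circ\vec{X}$ increases the Frobenius norm, so Lemma~\ref{lem:laplace} applies to $K$.

It remains to find the total variance of $K(\vec{H})$.
Let $\vec{p}_i$ be column $i$ of $\vec{P}$, and let $q_i=1-\|\vec{p}_i\|_2^2=[\vec{I}-\vec{P}]_{i,i}$.
Then $q_i\ge0$ and $\sum_iq_i=\operatorname{rank}(\vec{I}-\vec{P})\le m$.
The entry $[\vec{P}\vec{H}\vec{P}]_{i,j}$ is the inner product of $\vec{H}$ with $(\vec{p}_i\vec{p}_j^\T+\vec{p}_j\vec{p}_i^\T)/2\in\Sym$, so its variance is
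\[
\frac{\|\vec{p}_i\|_2^2\|\vec{p}_j\|_2^2+(\vec{p}_i^\T\vec{p}_j)^2}{2}
\ge\frac{(1-q_i)(1-q_j)}{2}\ge\frac{1-q_i-q_j}{2}.
\]
Each index occurs in the pattern at most $s$ times as a row and at most $s$ times as a column.
Summing over the pattern gives
\begin{equation}\label{eq:trace}
\EE\bigl[\|K(\vec{H})\|_\F^2\bigr]\ge\frac{\nnz(\vec{S})-2sm}{2}.
\end{equation}
By Lemma~\ref{lem:laplace}, the conditional expectation of $e^{-\err(\vec{W})/2}$ is at most $2^{-(\nnz(\vec{S})-2sm)/4}$, whatever the answers were.
Average over the answers and substitute into \eqref{eq:tilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Since $\|\vec{A}-\vec{S}\circ\vec{A}\|_\F\le\|\vec{A}\|_\F$, the success condition \eqref{eq:success} implies the event of Lemma~\ref{lem:main}.
The bound on $\varepsilon$ gives $\gamma s/(24\varepsilon)>83s/\gamma$.
So $d>82s/\gamma$ and $d\ge\gamma s/(48\varepsilon)$, and the latter gives $m<\gamma d/4$.
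Thus $\nnz(\vec{S})-2sm\ge\gamma sd/2$.
Also $\varepsilon N\le\varepsilon d^2\le\gamma sd/24$.
As $\ln2>2/3$,
\begin{equation}\label{eq:numbers}
(1+\varepsilon)^N\,2^{-(\nnz(\vec{S})-2sm)/4}\le e^{\gamma sd/24}\,e^{-\gamma sd/12}=e^{-\gamma sd/24}.
\end{equation}
Finally, $\gamma sd>82$ and $e^{-82/24}<1/25$.
\end{proof}

\section{Comparison with the original proof}\label{sec:compare}

Both proofs start from a conditioning lemma, and both need only a short induction for it.
In \cite{ACD} the induction tracks changes of basis and Schur complements of a Wishart matrix, whereas Lemma~\ref{lem:cond} only splits a Gaussian into orthogonal parts.
The original proof then has four further steps.
\begin{enumerate}
\item It selects the indices that the queries have left largely unexplored, and shows by a counting lemma that the pattern has many entries in the corresponding principal submatrix.
\item It proves that each such entry is anti-concentrated, using moment estimates for products of Gaussians and the Berry--Esseen theorem.
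\item It applies Markov's inequality to the number of entries that are guessed well.
\item It bounds the optimal error by a second application of Markov's inequality, and combines the two events by a union bound.
\end{enumerate}

Putting a symmetric Gaussian matrix into this outline would make step 2 easy, but would leave the other three.
They disappear here because the entries are never estimated one at a time.
Lemma~\ref{lem:laplace} asks only for the trace of the conditional covariance, and the sum \eqref{eq:trace} supplies it, which replaces steps 1--3.
Step 4 is replaced by \eqref{eq:tilt}, where the random threshold in the success condition is absorbed into the density.

\section{Outlook}\label{sec:outlook}

The pattern enters Lemma~\ref{lem:main} only through \eqref{eq:trace}, so the method may be useful for other linear families of matrices whose analogous trace can be estimated.
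For sparse patterns, it would be interesting to find the dependence on $\varepsilon$ for each individual pattern.
As observed in \cite{MR}, it is not always $1/\varepsilon$: a pattern confined to one column needs one query at any accuracy.

\appendix

\section{Positive semidefinite inputs}\label{sec:psd}

The theorem of \cite{ACD} asserts only that the hard instance is symmetric, but their Wishart instance is also positive semidefinite.
A shift recovers this feature.
We use one outside fact, which plays no role above: for a standard Gaussian $\vec{W}\in\Sym$, the ratio $\|\vec{W}\|_2/\sqrt{d}$ tends to $\sqrt2$ in probability as $d\to\infty$ \cite[Theorem 2.1.22]{AGZ}.

\begin{corollary}
For each $\gamma\in(0,1]$ there is $c'>0$ with the following property.
For $0<\varepsilon<c'$ and $s\ge1$, there is a distribution on positive semidefinite matrices of order $d=\lfloor\gamma s/(600\varepsilon)\rfloor$ on which, for every pattern as in Theorem~\ref{thm:lb}, any algorithm making $m<\gamma^2s/(5000\varepsilon)$ queries solves Problem~\ref{prob} with probability at most $1/25$.
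\end{corollary}

\begin{proof}
Put $\varepsilon'=25\varepsilon$, $\vec{A}=\vec{W}/(1+\varepsilon')$, $\tau=2\sqrt{d}/(1+\varepsilon')$, and $\vec{B}=\vec{A}+\tau\vec{I}$.
Let $F$ be the event that $\|\vec{W}\|_2\le2\sqrt{d}$ and $\|\vec{W}\|_\F\ge d/2$.
By the fact above and $\|\vec{W}\|_\F^2\sim\chi^2_N$, we have $\PP[F]\to1$ as $d\to\infty$.
Choose $c'$ small enough to ensure $\varepsilon'<\gamma^2/2000$, $\PP[F]\ge1/2$, and $e^{-\gamma sd/24}\le1/50$.
On $F$, the matrix $\vec{B}$ is positive semidefinite and $\|\vec{B}\|_\F\le5\|\vec{A}\|_\F$.
The hard distribution is the law of $\vec{B}$ given $F$.

An algorithm that queries $\vec{B}$ and returns $\widetilde{\vec{B}}$ can be simulated with the same number of queries to $\vec{A}$.
Set $\At=\widetilde{\vec{B}}-\tau\,\vec{S}\circ\vec{I}$.
If $F$ holds and the algorithm succeeds on $\vec{B}$, then \eqref{eq:success} gives
\[
\|\vec{S}\circ\vec{A}-\At\|_\F^2
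\le25\bigl((1+\varepsilon)^2-1\bigr)\|\vec{A}\|_\F^2
\le\bigl((1+\varepsilon')^2-1\bigr)\|\vec{A}\|_\F^2 .
\]
By Lemma~\ref{lem:main} and \eqref{eq:numbers}, applied with $\varepsilon'$, this has probability at most $1/50$.
Divide by $\PP[F]$.
\end{proof}

\end{document}
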